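# A finite moment theorem for chi-squared limits on Wiener chaoses of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a Wiener chaos of order at least three, finitely many moments were known to characterise convergence in law only for Gaussian and Gamma limits. We prove such a characterisation, in every order, for all finite linear combinations of independent chi-squared variables without opposite coefficients, and for all those whose coefficients have equal modulus, such as the product of two normal variables. An independent Gaussian summand is allowed. The moment differences also give the exact rate of convergence in a smooth distance. For finite sums of chaoses we show that no such theorem holds, even for the Gaussian limit.

## 1. Introduction

Let $\mathcal H_p$ be the $p$-th Wiener chaos of an isonormal Gaussian process, and let $\kappa_j$ denote the $j$-th cumulant. We consider the targets
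$$Z=aN_0+\tfrac12\sum_{i=1}^k\lambda_i(N_i^2-1),\qquad a\ge0,\quad\lambda_i\neq0,\tag{1}$$
where the $N_i$ are independent standard normal variables. Do finitely many moments decide whether a sequence $F_n\in\mathcal H_p$ converges in law to $Z$?

### Previous results

- For every $p$, four moments suffice when $Z$ is Gaussian (Nualart and Peccati [16]) or centred Gamma (Nourdin and Peccati [12]).
- For $p=2$, finitely many moments suffice for every $Z$ (Nourdin and Poly [15]; see also [7]). The proof diagonalises the kernel.
- For general $p$, and for finite sums of chaoses, Azmoodeh, Peccati and Poly [4] and Krein [10] gave convergence criteria. Besides finitely many cumulants, these require control of a conditional expectation of iterated $\Gamma$-operators.
- Two-sided rates in terms of cumulants are known for Gaussian targets in every order [6, 14]. For Gamma and variance-gamma targets they are known only for $p=2$ [2, 3]. Both papers point out that higher orders need new ideas.
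- The possible limit laws were described by Herry, Malicet and Poly [8] and by Assaad [1]. By [1], a target from Krein's larger class is a limit from some fixed chaos exactly when it has the form (1).

For higher chaoses and targets other than Gaussian or Gamma, the question is stated as open in [17].

### New results

Put
$$\Delta_m(F)=\max_{2\le j\le m}|\kappa_j(F)-\kappa_j(Z)|,\qquad d(F,Z)=\sup_h|Eh(F)-Eh(Z)|,$$
where $h$ ranges over smooth functions with $\|h^{(j)}\|_\infty\le1$ for $0\le j\le5$. The distance $d$ metrises convergence in law.

**Theorem 1.** *Let $p\ge2$, and let $Z$ be as in (1). Assume one of the following:*

*(A) $\lambda_i+\lambda_j\ne0$ for all $i,j$;*

*(B) $|\lambda_1|=\dots=|\lambda_k|$.*

*Then there are $m$ and $C$, depending only on $p$ and the law of $Z$, such that*
$$C^{-1}\min\{1,\Delta_m(F)\}\le d(F,Z)\le C\,\Delta_m(F)\qquad\text{for all }F\in\mathcal H_p.\tag{2}$$
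*In particular, $F_n\in\mathcal H_p$ converges in law to $Z$ if and only if its first $m$ moments converge to those of $Z$.*

*In case (A), let $\nu$ be the number of distinct $\lambda_i$. For all $F\in\mathcal H_p$ with $d(F,Z)$ sufficiently small, (2) holds with $m=3\nu+4$.*

Condition (A) holds on an open dense set of coefficients. It holds whenever the coefficients have one sign, as for the limit law of the nodal length of arithmetic random waves [11]. Together, (A) and (B) cover every variance-gamma law in the second chaos, including $N_1N_2$ and the Laplace law. For $p\ge3$, the two-sided rate is new even for chi-squared targets.

The restriction to a single chaos is essential.

**Theorem 2.** *For every $m$ there is a polynomial of degree exactly three in finitely many independent standard normal variables whose first $m$ moments are those of $N(0,1)$. For every nonconstant polynomial $Z$ of degree at most two in finitely many such variables, and every $m$, some polynomial of degree at most six has the same first $m$ moments as $Z$ and a different law.*

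So, in the generality of Krein's theorem, the conditional expectation cannot be replaced by finitely many cumulants for any target. A non-Gaussian cubic with $\kappa_4=0$ was found in [5].

Finiteness of $k$ is also necessary, already for $p=2$. If there are infinitely many $\lambda_i$, choose $m$ distinct ones. Their power sums of orders $2,\dots,m+1$ have nonzero Jacobian, so one can change $\kappa_{m+1}$ while fixing $\kappa_2,\dots,\kappa_m$.

**What is not proved.** The global number $m$ comes from compactness and is not explicit. Targets that have both an opposite pair of coefficients and two different moduli $|\lambda_i|$ remain open.

**Method.** We put a sequence converging to $Z$ in an exact normal form, whose distance from an ideal quadratic form is measured by a number $\varepsilon$. We expand all cumulants to order $\varepsilon^2$. The second-order term of their generating series is a rational function, and its multiple poles have a sign. Hence the cumulants cannot all match up to $o(\varepsilon^2)$. A finite-dimensionality argument then gives (2).

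## 2. Preliminaries

We use standard facts from [9, 13]. The symbol $\|\cdot\|$ denotes the $L^2$ or Hilbert–Schmidt norm, $J_r$ is the projection onto $\mathcal H_r$, and $H_\alpha$ is a multivariate Hermite polynomial. The Wick product $I_q(f)\diamond I_r(g)=I_{q+r}(f\tilde\otimes g)$ is a bounded bilinear map. On a finite sum of chaoses all $L^r$ norms are equivalent, and tight sequences are bounded.

A *diagram* has kernels as vertices, and a kernel of order $q$ has $q$ legs. Some legs at distinct vertices are paired, and the others are *free*. The diagram is *closed* if no leg is free. Its *value* is the tensor obtained by contracting the paired legs.

**(S1)** A product of multiple integrals is the sum of the integrals of the values of all diagrams on their kernels. Their joint cumulant is the sum of the values of the closed connected diagrams.

**(S2)** A *flattening* of a kernel is the operator from some of its legs to the remaining ones. It is *proper* if both sets are nonempty. Order the vertices of a diagram, and flatten each from the legs joined to earlier vertices to its other legs. The value is a composition of these operators tensored with identities. Its norm is therefore at most the product of their operator norms, each of which is at most the norm of the kernel. Before applying this bound we may merge two vertices by contracting their common edges.

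**(S3)** For $G=I_q(f)$, the cumulant $\kappa_4(G)$ is comparable to $\max_{0<r<q}\|f\otimes_rf\|^2$, and
$$\kappa_4(G)=3\sum_{0<r<2q}\Big(1-\frac r{2q}\Big)\|J_r(G^2)\|^2\tag{3}$$
(see [13, Lemma 5.2.4]). The flattening $A$ of $f$ on $r$ legs satisfies $\|A\|_{\rm op}^2\le\|f\otimes_rf\|\le\|A\|_{\rm op}\|f\|$.

**(S4)** If $G$ lies in a finite sum of chaoses and has a nonzero component of order at least three, then $Ee^{c|G|}=\infty$ for all $c>0$ [9, Theorem 6.12].

**Standing conventions.** In Sections 3–5, $F=F_n\in\mathcal H_p$ converges in law to $Z$. Each $F_n$ depends on finitely many Gaussian coordinates, and all chaoses are taken over these coordinates. We fix a free ultrafilter on $\mathbb N$. All limits, all symbols $O$ and $o$, and all statements about large $n$ refer to it. We usually omit the index $n$.

## 3. A normal form

Let $\mathbf H_q$ be the Hilbert space of bounded sequences in $\mathcal H_q$ modulo null sequences. A sequence is *primitive* if it is orthogonal to $\mathbf H_r\diamond\mathbf H_{q-r}$ for all $0<r<q$. Testing against top singular vectors shows that this means that all proper flattenings tend to zero in operator norm. By (S3), it is equivalent to $\kappa_4\to0$.

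Given orders $q_1,\dots,q_k$, call a symmetric matrix $B$ *graded* if $B_{ij}=0$ unless $q_i+q_j=p$. The *weight* of a monomial $x^\alpha$ is $\alpha\cdot q=\sum_i\alpha_iq_i$.

The next lemma follows from [1], which builds on [8]. We include the short proof.

**Lemma 3.** *There are orders $0<q_i<p$, asymptotically orthonormal primitive sequences $X_i\in\mathcal H_{q_i}$, a primitive $Y\in\mathcal H_p$, and a graded matrix $B$ with eigenvalues $\lambda_1,\dots,\lambda_k$, such that*
$$F=\tfrac12\sum_{i,j=1}^kB_{ij}X_i\diamond X_j+Y+o(1).$$

*Proof.* Choose an orthonormal basis of the primitive elements of each order. By induction on the order, their Wick monomials span a dense subspace of $\mathbf H_p$.

Every contraction between two primitive sequences, other than a scalar product, tends to zero. By (S1), any finite set of basis elements converges in moments to independent standard normal variables. Their Wick monomials differ by $o(1)$ from the corresponding Hermite polynomials. These monomials thus form an orthogonal basis of $\mathbf H_p$. If $c_\alpha$ are the coefficients of $F$, truncation shows that $Z$ has the law of $\sum c_\alpha H_\alpha(N)$.

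By (S4), $c_\alpha=0$ for $|\alpha|\ge3$. The linear part $Y$ involves only basis elements of order $p$. The quadratic part involves only lower orders, and is given by a Hilbert–Schmidt operator $B$ that exchanges the orders $q$ and $p-q$.

For $j\ge3$ we get $\kappa_j(Z)=\frac12(j-1)!\operatorname{tr}B^j$, so the nonzero eigenvalues of $B$ are $\lambda_1,\dots,\lambda_k$. Take for $X_1,\dots,X_k$ an orthonormal basis of the range of $B$ made of elements of pure order. ∎

We fix convenient coordinates.

- **Case (A).** On the span of two orders $q\ne p-q$, a graded matrix has symmetric spectrum. Hence all $q_i=p/2$. We take $B$ diagonal.
- **Case (B).** We rescale so that $B^2=I$. If $q_i\ne p/2$, we arrange that $Be_i=e_{i^*}$, with $q_{i^*}=p-q_i$. If $q_i=p/2$, we arrange that $Be_i=\pm e_i$, and put $i^*=i$.

Call $G\in\mathcal H_r$ *harmonic* for $X_i$ if $G\perp X_i\diamond\mathcal H_{r-q_i}$. This condition is empty if $r<q_i$. Let $\iota_i$ be the adjoint of Wick multiplication by $X_i$. Up to a constant, $\iota_iG$ is obtained by contracting all legs of $X_i$ with $G$, and harmonicity says that $\iota_iG=0$.

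A *frame* is a tuple of unit vectors $X_i\in\mathcal H_{q_i}$, each harmonic for the others. "Harmonic" without qualification means harmonic for the whole frame.

**Lemma 4.** *Let $X$ be a primitive frame. Every $G\in\mathcal H_r$ has an expansion $G=\sum_\alpha X^{\diamond\alpha}\diamond G_\alpha$ with harmonic $G_\alpha\in\mathcal H_{r-\alpha\cdot q}$. Uniformly over such expansions,*
$$\|G\|^2=(1+o(1))\sum_\alpha\alpha!\,\|G_\alpha\|^2,\qquad\|G-G_0\|=O\Big(\sum_i\|\iota_iG\|\Big).$$

*Proof.* Write $G=G_0+\sum_iX_i\diamond G^{(i)}$, where $G_0$ is the projection onto the harmonic elements. Induction on $r$ gives existence.

Expand $\langle X^{\diamond\alpha}\diamond G_\alpha,X^{\diamond\beta}\diamond G_\beta\rangle$ in diagrams. If some $X_i$ is joined to two different vertices, (S2) bounds the diagram by $o(1)\|G_\alpha\|\|G_\beta\|$. In any other nonzero diagram, harmonicity forces each $X_i$ to be paired entirely with another copy of $X_i$. These diagrams sum to $\mathbf 1_{\alpha=\beta}\,\alpha!\|G_\alpha\|^2$. This proves the first estimate.

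Applying it to $G-G_0$, we can choose $\|G^{(i)}\|=O(\|G-G_0\|)$. The second estimate follows from $\|G-G_0\|^2=\sum_i\langle\iota_iG,G^{(i)}\rangle$. ∎

As a consequence, a primitive tuple that satisfies the frame conditions up to errors $\eta=o(1)$ is within $O(\eta)$ of a frame. To see this, process its elements by increasing order, replacing each by its normalised harmonic projection relative to those already corrected.

**Proposition 5.** *There are a primitive frame $X$ and graded matrices $B_n\to B$ such that, exactly,*
$$F=\tfrac12\sum_{i,j}(B_n)_{ij}X_i\diamond X_j+Y+\sum_{\substack{|\alpha|\ge3\\ \alpha\cdot q=p}}c_\alpha X^{\diamond\alpha}+\sum_{\substack{|\alpha|\ge2\\ \alpha\cdot q<p}}X^{\diamond\alpha}\diamond R_\alpha.\tag{4}$$
*Here $Y\in\mathcal H_p$ is primitive and harmonic, the real numbers $c_\alpha$ tend to zero, and the $R_\alpha\in\mathcal H_{p-\alpha\cdot q}$ are harmonic and tend to zero. In case (A) the last two sums are empty.*

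*Proof.* Correct the tuple of Lemma 3 to a frame $X^0$. For any frame $X=X^0+o(1)$, Lemmas 3 and 4 show that the expansion of $F$ has all the stated properties, except that it may contain linear terms $X_i\diamond F_{e_i}$, with
$$\tau(X):=\sum_i\|F_{e_i}\|=o(1).$$

Fix $\Lambda>\sum_{i,j}|(B^{-1})_{ij}|$. For each $n$, minimise $\Lambda\tau+\sum_i\|X_i-X_i^0\|$ over all frames together with expansions of $F$ whose harmonic coefficients have norm at most $2\|F\|$. This set is compact. The minimiser satisfies $X=X^0+o(1)$. We claim that $\tau=0$.

Suppose $\tau>0$, and put $h_j=\sum_i(B^{-1})_{ji}F_{e_i}\in\mathcal H_{q_j}$. Since the $h_j$ are harmonic and $X$ is primitive, $X+h$ satisfies the frame conditions up to $o(\tau)$. So there is a frame $X'=X+h+o(\tau)$.

Replacing $X$ by $X'$ changes the quadratic term by $\sum_iX_i\diamond F_{e_i}+o(\tau)$. It changes the other terms with $|\alpha|\ge2$ by $o(\tau)$. Hence
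$$F=\sum_{|\alpha|\ne1}X'^{\diamond\alpha}\diamond F_\alpha+o(\tau).$$
Each $F_\alpha$ in this sum is constant, or $o(1)$, or primitive of order $p$. Its contraction with $X_i'-X_i$ is therefore $o(\tau)$, so it is within $o(\tau)$ of an element harmonic for $X'$. Lemma 4 gives $\tau(X')=o(\tau)$. The minimised quantity changes by at most $-\Lambda\tau+\sum_j\|h_j\|+o(\tau)<0$, a contradiction. ∎

Write the eigenvalues of $B_n$ as $\lambda_i+\delta_i$, with $\delta_i\to0$. Let $r_\alpha$ be $|c_\alpha|$ or $\|R_\alpha\|$, as appropriate. The *defect* is
$$\varepsilon=\max_{i,\alpha}\big\{|\delta_i|,\ r_\alpha,\ \kappa_4(X_i)^{1/2},\ \kappa_4(Y)^{1/2}\big\}=o(1).$$

## 4. Expansion to second order

Call $X_1,\dots,X_k,Y$ *ordinary atoms*, of size 1. Call the $R_\alpha$ *small atoms*, of size 2. The *size* of a diagram on kernels of atoms is the sum of the sizes of its vertices.

**Lemma 6.**

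1. *Every contraction of two ordinary atoms, other than a scalar product, is $O(\varepsilon)$.*
2. *A connected diagram of size $s$ is $O(\varepsilon)$ if $s=3$, is $O(\varepsilon^2)$ if $s=4$, and is $O(\varepsilon^{5/2})$ if $s\ge5$.*
3. *A connected diagram of size 3 with a small vertex is $O(\varepsilon^{3/2})$, and vanishes if it is closed.*
4. *If $\kappa_4(X_i)=o(\varepsilon^2)$, then $O$ may be replaced by $o$ in part 1 for contractions involving $X_i$, and in part 2 for closed diagrams on three or four ordinary vertices that include $X_i$.*

*Proof.* For kernels $f,g$ of orders $q,q'$ and $0<r<\min(q,q')$,
$$\|f\otimes_rg\|^2\le\|f\otimes_{q-r}f\|\,\|g\otimes_{q'-r}g\|.\tag{5}$$
If $r=q<q'$, the contraction vanishes by harmonicity. This proves part 1.

Harmonicity also gives the following fact.

> (∗) In a nonzero connected diagram of size at least 3, no ordinary vertex has all its legs joined to a single other vertex.

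A *block* is a small vertex or a merged pair of adjacent ordinary vertices. Each block has norm $O(\varepsilon)$, and each proper flattening of an ordinary vertex has operator norm $O(\varepsilon^{1/2})$. There is always a block, which proves part 2 for $s=3$. Now take a largest family of disjoint blocks. If it has three or more members, we are done.

Suppose it has two members. This settles $s=4$. If $s\ge5$, take a further vertex $v$, which is ordinary. We gain a factor $\varepsilon^{1/2}$ from (S2) if the legs of $v$ have two different destinations, counting each block, each other vertex and "free" as one destination. Otherwise, by (∗), all legs of $v$ go to a block $\{v',v''\}$, and $v$ is adjacent to both its vertices. By connectedness one of them, say $v'$, has an edge leaving $\{v,v',v''\}$. Use the block $\{v,v''\}$ instead, and gain the factor from $v'$.

Suppose the family has one member, and either $s\ge4$ or there is a small vertex. Then the underlying graph is a star with ordinary leaves. By (∗), every leaf has a free leg. Put the centre first, merged with one leaf if it is ordinary. Each of the $s-2$ remaining leaves contributes $\varepsilon^{1/2}$, so the value is $O(\varepsilon^{s/2})$. This proves parts 2 and 3.

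Finally, a nonzero closed connected diagram on four ordinary vertices is not a star, so it splits into two blocks. On three vertices we may choose the block to contain $X_i$. Part 4 now follows from (5). ∎

Introduce the notation
$$\sigma^2=EY^2,\qquad V=(Y,X_1,\dots,X_k),\qquad\zeta=(\sigma N_0,N_1,\dots,N_k),$$
$$M_{ij}=X_iX_j-X_i\diamond X_j-\mathbf 1_{i=j},\qquad W=\tfrac12\sum_{i,j}(B_n)_{ij}M_{ij},\qquad T_{ijl}=E[X_iX_jX_l].$$
Then $\|M_{ij}\|=O(\varepsilon)$. Harmonicity gives
$$T_{ijl}=\langle M_{ij},X_l\rangle,\qquad T_{ijl}=0\ \text{ if }q_l=q_i+q_j,\qquad E[X_iX_jY]=0\ \text{ if }q_i+q_j=p.\tag{6}$$
For deterministic $x\in\mathbb R^k$, put
$$Q(x)=\tfrac12(x^{\mathsf T}B_nx-\operatorname{tr}B_n),\qquad g(x)=\sum c_\alpha H_\alpha(x),\qquad U(x)=\sum H_\alpha(x)R_\alpha-W.$$

All series in $t$ below are formal, and error terms are understood coefficient by coefficient. Let $K_F(t)=\sum_j\kappa_j(F)t^j/j!$, and let $K_0$ be the same series for $Q(N)+\sigma N_0$, where $N=(N_1,\dots,N_k)$.

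For a polynomial $P(x)$, let $\langle P\rangle_t$ be its centred Gaussian expectation with covariance $(I-tB_n)^{-1}$. This is a rational function of $t$, and
$$E[P(N)e^{t(Q(N)+\sigma N_0)}]=e^{K_0(t)}\langle P\rangle_t.$$
Put $\operatorname{Var}_tP=\langle P^2\rangle_t-\langle P\rangle_t^2$.

With $A=\theta\cdot X+tY$, define
$$\Theta_1=\tfrac16\kappa_3(A)-tE[W\,\theta\cdot X],\qquad\Theta_2=\tfrac1{24}\kappa_4(A)+\tfrac t2E[U(x)A^2]+\tfrac{t^2}2E[U(x)^2].$$
By Lemma 6, their coefficients are $O(\varepsilon)$ and $O(\varepsilon^2)$ respectively. Let $\mathsf H$ be the operation that replaces each $\theta^\gamma$ by $H_\gamma(x)$, and put $\Psi=\mathsf H\Theta_1$.

**Proposition 7.** *We have*
$$K_F-K_Z=\frac{(\sigma^2-a^2)t^2}2+\sum_i\frac{\delta_i\lambda_it^2}{2(1-\lambda_it)}+\langle\Psi+tg\rangle_t+\mathcal S(t)+o(\varepsilon^2),\tag{7}$$
*where*
$$\begin{aligned}\mathcal S(t)={}&\sum_i\frac{\delta_i^2t^2}{4(1-\lambda_it)^2}+\tfrac12\operatorname{Var}_t(\Psi+tg)\\&+\Big\langle\mathsf H\Theta_2-\tfrac12|\nabla\Psi|^2+\tfrac14|\nabla^2\Psi|^2-\tfrac1{12}|\nabla^3\Psi|^2+\sum_\alpha P_\alpha\Big\rangle_t.\end{aligned}\tag{8}$$
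*Each $P_\alpha(t,x)$ is a polynomial of degree at most $|\alpha|$ in $x$ and at most 2 in $t$, with coefficients $O(\varepsilon r_\alpha)$.*

*Proof. Step 1: from Wick products to ordinary products.* For atoms $A_1,\dots,A_r$, define brackets recursively by
$$A_1\diamond\dots\diamond A_r=\sum_\pi\prod_{b\in\pi}[A_i:i\in b],$$
where $\pi$ runs over set partitions. By Möbius inversion,
$$[A_1,\dots,A_r]=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{b\in\pi}\mathop{\diamond}_{i\in b}A_i.$$
Expand the right side by (S1). A diagram occurs for those $\pi$ whose classes contain no edge. Its total coefficient is thus the linear coefficient of its chromatic polynomial, which is zero if the diagram is disconnected. So each bracket is a linear combination of integrals of connected diagrams.

Apply this to (4), writing $[X_i,X_j]=-\mathbf 1_{i=j}-M_{ij}$. The terms made only of singletons and the constants $-\mathbf 1_{i=j}$ add up to Hermite polynomials. Therefore
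$$F=Q(X)+Y+g(X)+U(X)+F^\sharp.\tag{9}$$
The part of $F^\sharp$ coming from $\alpha$ is a linear combination of terms $X^\gamma G$ with $|\gamma|\le|\alpha|-1$. Here $G$ is the product of the remaining factors. It contains either $c_\alpha$ and at least two of the $X_i$, or $R_\alpha$ and at least one of the $X_i$. These $X_i$ lie inside brackets or factors $M_{ij}$. By Lemma 6, $\|G\|=O(\varepsilon^2)$ unless $G=[X_i,R_\alpha]$, in which case $\|G\|=O(\varepsilon^{3/2})$.

*Step 2: the contribution of $F^\sharp$.* Modulo $o(\varepsilon^2)$, the term $X^\gamma G$ contributes $tE[G\psi(V)]$ to $Ee^{tF}$, where $\psi(y,x)=x^\gamma e^{t(Q(x)+y)}$. Expand this by the moment–cumulant formula.

Apart from covariances of two ordinary atoms, every cumulant that occurs is $O(\varepsilon)$. The cumulant containing $R_\alpha$ vanishes if its size is at most 3. It is $O(\varepsilon r_\alpha)$ if its size is 4, by linearity in $R_\alpha$, and it is $o(\varepsilon^2)$ otherwise.

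So, modulo $o(\varepsilon^2)$, all random factors of $G$ lie in one cumulant, and all other cumulants are covariances. That cumulant has size 4 in the case of $R_\alpha$ and size 3 in the case of $c_\alpha$. In both cases it takes at most one variable from $\psi$. Hence $E[G\psi(V)]$ is, modulo $o(\varepsilon^2)$, a combination of $E\psi(\zeta)$ and the $E\partial_i\psi(\zeta)$ with coefficients $O(\varepsilon r_\alpha)$. This gives the terms $e^{K_0}\langle P_\alpha\rangle_t$.

*Step 3: the main part.* Expanding a polynomial $\phi$ in Hermite polynomials gives, for any $G\in L^2$,
$$E[G\phi(X)]=E\Big[\phi(N)\,\big(\mathsf H\,E[Ge^{\theta\cdot X-|\theta|^2/2}]\big)(N)\Big].$$
Apply this to each coefficient of $e^{t(F-F^\sharp)}$. We obtain
$$Ee^{t(F-F^\sharp)}=e^{K_0}\langle e^{tg}\,\mathsf He^{\Theta}\rangle_t,\qquad\Theta=\log Ee^{A+tU(x)}-\tfrac12|\theta|^2-\tfrac12\sigma^2t^2.$$
Lemma 6 gives $\Theta=\Theta_1+\Theta_2+o(\varepsilon^2)$. The usual formula for a Wick square reads
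$$\mathsf H(\Theta_1^2)=\sum_{j=0}^3\frac{(-1)^j}{j!}|\nabla^j\Psi|^2.$$
Add the contribution of Step 2 and take logarithms. Then expand
$$K_0=\tfrac12\sigma^2t^2-\tfrac12\sum_i\big(\log(1-(\lambda_i+\delta_i)t)+(\lambda_i+\delta_i)t\big)$$
to second order in the $\delta_i$. This gives (7) and (8). ∎

## 5. The cumulants control the defect

**Proposition 8.** *There is an $m$, possibly depending on the sequence, such that $\varepsilon^2=O(\Delta_m(F))$.*

Suppose not. Then $\varepsilon>0$ and $K_F-K_Z=o(\varepsilon^2)$. We derive a contradiction in §§5.1–5.4.

### 5.1. Reduction to poles

In case (A), $g=0$ and (6) gives $\langle\Psi\rangle_t=\kappa_3(Y)t^3/6$.

In case (B), $\langle\Psi+tg\rangle_t$ is odd in $t$. Indeed,
$$(I-tB_n)^{-1}=(I+tB_n)(I-t^2B_n^2)^{-1},$$
so its $(i,j)$ entry is even in $t$ unless $q_i+q_j=p$. No monomial of $g$ has two factors with $q_i+q_j=p$. The part of $\Psi$ that is even in $x$ equals
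$$\tfrac{t^3}6\kappa_3(Y)+\tfrac t2\sum_{i,j}E[X_iX_jY](x_ix_j-\mathbf 1_{i=j}),$$
and by (6) it contains no such pair either.

We now normalise. Divide $\delta_i,c_\alpha,R_\alpha,M_{ij},W$ and the third cumulants of $V$ by $\varepsilon$. Divide $\mathcal S,\Theta_2,P_\alpha$ and the fourth cumulants of $V$ by $\varepsilon^2$. Take limits, regarding random variables as elements of $\bigoplus_q\mathbf H_q$. **For the rest of this section the same letters denote these normalised limits.** Formula (8) still holds, with $B$ in place of $B_n$.

By the definition of $\varepsilon$, we reach a contradiction if we show that
$$\delta_i=0,\quad c_\alpha=0,\quad R_\alpha=0,\quad\kappa_4(X_i)=0,\quad\kappa_4(Y)=0\qquad\text{for all }i,\alpha.\tag{10}$$

A finite-dimensional space of power series is closed under coefficientwise limits. So in case (A), (7) puts $\mathcal S$ in the span of $t^2$, $t^3$ and the functions $t^2/(1-\lambda_it)$. In case (B), the same holds for the even parts. Thus:

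> (†) The rational function $\mathcal S(t)$ in case (A), or $\mathcal S(t)+\mathcal S(-t)$ in case (B), has only simple poles and is $O(t^3)$ at infinity.

Poles are computed as follows. Let $E_\lambda$ be an eigenspace of $B$, and let $\xi$ be a standard Gaussian vector in $E_\lambda$. Suppose $P$ has degree at most $2j+1$ in the coordinates of $E_\lambda$. Then $\langle P\rangle_t$ has a pole of order at most $j$ at $1/\lambda$. To find the coefficient of $(1-\lambda t)^{-j}$, keep the part of degree $2j$ in these coordinates and average it over $\xi$. The other eigen-coordinates receive the variances $(1-\lambda_l/\lambda)^{-1}$, which may be negative. We write $E_\xi$ for the average over $\xi$.

### 5.2. Case (A)

We treat the eigenvalues $\lambda$ in order of decreasing modulus. We show that $\delta_i=\kappa_4(X_i)=0$ whenever $\lambda_i=\lambda$.

The triple pole of $\mathcal S$ at $1/\lambda$ has coefficient $\frac1{72}E_\xi T[\xi,\xi,\xi]^2$. By (†), $T$ vanishes on $E_\lambda$. So $\Psi$ has degree at most two in the coordinates of $E_\lambda$, with top part $\frac12\sum_{\lambda_l\ne\lambda}T[\xi,\xi,e_l]x_l$. The vanishing of the double pole then reads
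$$0=\sum_{\lambda_i=\lambda}\frac{\delta_i^2}{4\lambda^2}+E_\xi\Big[\frac{\kappa_4(\xi\cdot X)}{24}+\frac18\sum_{\lambda_l\ne\lambda}\Big(\frac1{1-\lambda_l/\lambda}-1\Big)T[\xi,\xi,e_l]^2\Big].\tag{11}$$

Terms with $|\lambda_l|>|\lambda|$ vanish by induction and Lemma 6(4). By (A), the other terms have $|\lambda_l|<|\lambda|$. For these, the factor in round brackets is at least $-\vartheta/2$, for some $0\le\vartheta<1$. Bessel's inequality and (3) give
$$\sum_lT[\xi,\xi,e_l]^2\le\tfrac23\kappa_4(\xi\cdot X).$$
The expectation in (11) is therefore at least $\frac{1-\vartheta}{24}E_\xi\kappa_4(\xi\cdot X)$. Since $\kappa_4(\xi\cdot X)$ is a nonnegative polynomial in $\xi$, it vanishes on $E_\lambda$, and so do the corresponding $\delta_i$. This proves (10), except for $\kappa_4(Y)$.

### 5.3. Case (B)

Let $E_\pm$ be the eigenspaces of $B$, with projections $\Pi_\pm=(I\pm B)/2$. In a sum over $\pm$, the vector $\xi$ is standard Gaussian in $E_\pm$. We need two lemmas.

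**Lemma 9.** *Let $P$ be a polynomial in which any two factors $x_i,x_j$ of a monomial satisfy $q_i+q_j<p$. If $P$ vanishes on $E_+\cup E_-$, then $P=0$.*

*Proof.* A monomial has at most one factor of order at least $p/2$. Write $P=P_0+P_1+P_2$, according as it has no such factor, one of order $p/2$, or one of larger order.

As coordinates on $E_\pm$, use the $x_i$ with $q_i<p/2$, and those with $q_i=p/2$ and $B_{ii}=\pm1$. If $q_i>p/2$, then $x_i=\pm x_{i^*}$ on $E_\pm$. The terms involving coordinates of order $p/2$ give $P_1=0$.

The remaining terms give $P_0\pm\tilde P_2=0$, where $\tilde P_2$ is obtained by replacing the factor $x_i$ of large order by $x_{i^*}$. So $P_0=\tilde P_2=0$. By hypothesis, $x_{i^*}$ is the unique factor of largest order in the resulting monomial. The replacement is therefore injective on monomials, and $P_2=0$. ∎

Let $g_r(x)=\sum_{|\alpha|=r}c_\alpha x^\alpha$ and $R_r(x)=\sum_{|\alpha|=r}x^\alpha R_\alpha$. Lemma 9 applies to all these polynomials.

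**Lemma 10.** *With $\mu=\sum_{i,j}\|M_{ij}\|^2$,*
$$\sum_\pm\tfrac1{24}E_\xi\kappa_4(\xi\cdot X)\ge\tfrac1{16}\mu+\tfrac14\|W\|^2.\tag{12}$$

*Proof.* We prove this for each $n$, before normalisation, with $W=\frac12\sum B_{ij}M_{ij}$. Write $X_i=I_{q_i}(f_i)$ and $X^*=BX$. The left side equals $\frac1{16}(\mathcal K_1+\mathcal K_2)$, where
$$\mathcal K_1=\sum_{i,j}\kappa(X_i,X_i,X_j,X_j),\qquad\mathcal K_2=\sum_{i,j}\kappa(X_i,X_i^*,X_j,X_j^*).$$
For $0<r<\min(q_i,q_j)$, put
$$b_{ijr}=\frac{q_i!\,q_j!}{r!\sqrt{(q_i-r)!(q_j-r)!}}\,\|f_i\otimes_rf_j\|.$$
Counting diagrams and using harmonicity gives $\|X_i\diamond X_j\|^2=1+\mathbf 1_{i=j}+\sum_rb_{ijr}^2$. By orthogonality of chaoses,
$$\mathcal K_1=\mu+\sum_{i,j,r}b_{ijr}^2,\qquad\mathcal K_2=4\|W\|^2+\Big\|\sum_iX_i\diamond X_i^*\Big\|^2-2k.$$

Consider the diagrams for $\langle X_i\diamond X_i^*,X_j\diamond X_j^*\rangle$ with $r$ edges between $X_i$ and $X_j$. The other multiplicities are $q_i-r$, $q_j-r$ and $r^*=p-q_i-q_j+r$. If one of the four is zero, the diagram vanishes unless it pairs whole vertices. Summed over $i,j$, such pairings contribute $2k$.

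Otherwise there are
$$\frac{q_i!\,q_j!\,q_{i^*}!\,q_{j^*}!}{r!\,r^*!\,(q_i-r)!\,(q_j-r)!}$$
such diagrams, and by (S2) their sum has modulus at most $b_{ijr}b_{i^*j^*r^*}$. By Cauchy–Schwarz, $\mathcal K_2\ge4\|W\|^2-\sum b_{ijr}^2$. Adding $\mathcal K_1$ proves (12). ∎

**Poles of order at least three.** Let $r$ be the largest degree with $g_r\ne0$ or $R_r\ne0$, if there is one. Note that $P_\alpha=0$ for $|\alpha|>r$. If $r\ge4$, the coefficient of $(1-t)^{-r}$ in $\mathcal S(t)+\mathcal S(-t)$ is
$$\tfrac12\sum_\pm\big(\operatorname{Var}g_r(\xi)+E_\xi\|R_r(\xi)\|^2\big).$$
It vanishes by (†). Homogeneity and Lemma 9 then give $g_r=R_r=0$, a contradiction. So only degrees at most three occur.

Put $\Phi_\pm(x)=\frac16T[x,x,x]\pm g_3(x)$. The triple pole has coefficient $\frac12\sum_\pm E_\xi(\Phi_\pm(\xi)^2+\|R_3(\xi)\|^2)$. Hence
$$R_3=0,\qquad\Phi_\pm=0\ \text{ on }E_\pm.\tag{13}$$

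**The double pole.** For $|t|<1$, $\operatorname{Var}_t$ is a true variance. It is at least the variance of the part that is odd in $x$. As $t\to\pm1$, write $x=\sqrt u\,\xi+y$, where $u=(1\mp t)^{-1}$ and the coordinates of $y\in E_\mp$ have variance tending to $1/2$. By (13), the odd part of $\Psi+tg$ is $u\,\nabla\Phi_\pm(\xi)\cdot y+O(\sqrt u)$. The vanishing of the double pole therefore implies
$$0\ge\tfrac14\sum_i\delta_i^2+\sum_\pm\tfrac1{24}E_\xi\kappa_4(\xi\cdot X)+\mathcal J_1+\mathcal J_2,\tag{14}$$
where
$$\mathcal J_1=\sum_\pm E_\xi\Big[\tfrac14|\nabla\Phi_\pm(\xi)|^2-\tfrac18|T[\xi,\xi,\cdot]|^2\Big],$$
$$\mathcal J_2=\sum_\pm E_\xi\Big[\tfrac12\|R_2(\xi)\|^2\pm\tfrac12\langle R_2(\xi),\xi^{\mathsf T}M\xi\rangle\Big].$$
Both can be negative. We show that (12) compensates for them. Split $W=W_\parallel+W_\perp$, where $W_\parallel$ is the projection onto the span of the $X_i$.

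**Estimate of $\mathcal J_1$.** Let $G$ be the symmetric tensor with $\frac16G[x,x,x]=g_3(Bx)$. It is supported on triples of weight $2p$. Put $T'=T+G$. By (13), $T'$ vanishes on $E_+$ and on $E_-$. If $B_{(s)}$ denotes $B$ acting on the $s$-th slot, this gives
$$(1+B_{(1)}B_{(2)}+B_{(1)}B_{(3)}+B_{(2)}B_{(3)})T'=4(\Pi_+^{\otimes3}+\Pi_-^{\otimes3})T'=0.$$

If $(i,j,l)$ has weight $2p$, then $q_{i^*}+q_{j^*}=q_l$. Hence $T_{i^*j^*l}=0$ by (6), and $G_{i^*j^*l}=0$ because this triple has weight $2q_l<2p$. It follows that $T'$ vanishes on triples of weight $2p$. Elsewhere it equals $T$. Thus
$$|T'|^2\le|T|^2\le\mu,\qquad\langle G,B_{(s)}B_{(s')}G\rangle=0\quad(s\ne s').$$

For a matrix $A$, write $(\operatorname{tr}_AT)_l=\sum_{i,j}A_{ij}T_{ijl}$. Since no $q_l$ equals $p$, we have $\operatorname{tr}_BG=0$. So (6) gives $|\operatorname{tr}_BT'|^2=4\|W_\parallel\|^2$.

For $\xi\in E_\pm$, put $v=T'[\xi,\xi,\cdot]\in E_\mp$ and $w=G[\xi,\xi,\cdot]$. Then $T[\xi,\xi,\cdot]=v-w$, and $2\nabla\Phi_\pm(\xi)=v-w\pm Bw=v-2\Pi_\mp w$. The integrand of $\mathcal J_1$ is therefore
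$$\tfrac1{16}|v-2\Pi_\mp w|^2-\tfrac18|v-w|^2=-\tfrac1{16}|v|^2\mp\tfrac18\,w\cdot Bw.$$
By Wick's rule,
$$E_\xi[w\cdot Bw]=2\langle G,(\Pi_\pm\otimes\Pi_\pm\otimes B)G\rangle+\operatorname{tr}_{\Pi_\pm}G\cdot B\operatorname{tr}_{\Pi_\pm}G.$$
The relations above show that this does not depend on the sign. So these terms cancel in $\mathcal J_1$.

Next, $E_\xi|v|^2=2|(\Pi_\pm\otimes\Pi_\pm\otimes\Pi_\mp)T'|^2+|\operatorname{tr}_{\Pi_\pm}T'|^2$. Summed over both signs, the first terms give $\frac23|T'|^2$. The vectors $\operatorname{tr}_{\Pi_\pm}T'\in E_\mp$ are orthogonal and their difference is $\operatorname{tr}_BT'$. Hence
$$\mathcal J_1=-\tfrac1{16}\big(\tfrac23|T'|^2+|\operatorname{tr}_BT'|^2\big)\ge-\tfrac1{24}\mu-\tfrac14\|W_\parallel\|^2.\tag{15}$$

**Estimate of $\mathcal J_2$.** Write $R_2(x)=\sum R_{ij}x_ix_j$ with $R_{ij}=R_{ji}$. Since $R_{ij}=0$ when $q_i+q_j=p$, the mean $S=E_\xi R_2(\xi)=\frac12\sum_iR_{ii}$ is the same for both signs.

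The orders of $R_{ij}$ and $X_j$ add up to $q_{i^*}$. So, for each $n$, harmonicity gives
$$\langle R_{ij},M_{i^*j}\rangle=E[R_{ij}X_{i^*}X_j]=\langle X_{i^*},X_j\diamond R_{ij}\rangle=0.$$
Since $\Pi_+M\Pi_+-\Pi_-M\Pi_-=\frac12(BM+MB)$, Wick's rule yields
$$\mathcal J_2=\|S\|^2+\langle S,W\rangle+\omega,\qquad\omega=\tfrac12\sum_\pm E_\xi\|R_2(\xi)-S\|^2.$$
As $S$ is orthogonal to all $X_i$, we get
$$\mathcal J_2\ge-\tfrac14\|W_\perp\|^2+\omega.\tag{16}$$

Inserting (12), (15) and (16) in (14) gives
$$0\ge\tfrac14\sum_i\delta_i^2+\tfrac1{48}\mu+\omega.$$
So $\delta_i=0$ and $\mu=\omega=0$. From $\mu=0$ we obtain $T=0$ and, by (3), $\kappa_4(X_i)=0$. Then (13) and Lemma 9 give $g_3=0$. From $\omega=0$, the homogeneous polynomial $R_2$ vanishes on $E_\pm$, so $R_2=0$. This again proves (10), except for $\kappa_4(Y)$.

### 5.4. The pole at infinity

In both cases, Lemma 6(4) shows that all terms of (8) involving an $X_i$ now vanish. What remains is $\mathcal S(t)=\kappa_4(Y)t^4/24$. By (†), $\kappa_4(Y)=0$. This completes (10) and proves Proposition 8. ∎

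## 6. Proof of Theorem 1

We keep the sequence $F$ and return to unnormalised quantities. For $\ell\ge0$, define $d_\ell$ like $d$, but with test functions satisfying $|h^{(j)}(x)|\le(1+|x|)^\ell$ for $j\le5$. Thus $d_0=d$. Since the moments of $F$ are bounded, $\Delta_m(F)$ is comparable to $\max_{j\le m}|EF^j-EZ^j|$.

Let $\mathcal V$ be the finite-dimensional space spanned by the functionals
$$h\mapsto E[P(N)h^{(j)}(Z)],\qquad j\le3,\quad\deg P\le p+3.$$

**Step 1: a first-order expansion.** We claim that there are $\Lambda_n\in\mathcal V$ such that, for each $\ell$ and uniformly over the test functions of $d_\ell$,
$$Eh(F)-Eh(Z)=\Lambda_n(h)+O(\varepsilon^2+\Delta_2(F)^2).\tag{17}$$

We iterate integration by parts, as in [6]. Put $\Gamma_iG=\langle DV_i,-DL^{-1}G\rangle$, with the usual Malliavin operators. Then
$$E[G\psi(V)]=EG\,E\psi(V)+\sum_iE[\Gamma_iG\,\partial_i\psi(V)].\tag{18}$$
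If $G$ is a combination of integrals of connected diagrams of size $s$, then $\Gamma_iG$ is such a combination of size $s+1$.

Take $\zeta$ independent of $V$, and let $V^{(u)}=\sqrt u\,V+\sqrt{1-u}\,\zeta$. Then
$$\frac d{du}E\psi(V^{(u)})=\tfrac12\sum_{i,j}E\big[(\Gamma_jV_i-E\Gamma_jV_i)\,\partial_{ij}\psi(V^{(u)})\big].$$
By Lemma 6(1), $E\psi(V^{(u)})=E\psi(\zeta)+O(\varepsilon)$, uniformly in $u$. Now apply (18) twice to the right side. The terms with three $\Gamma$'s have size 4 and are $O(\varepsilon^2)$. The other terms have coefficients $E\Gamma_l\Gamma_jV_i=O(\varepsilon)$, so in them we may replace $V^{(u)}$ by $\zeta$. Using five derivatives of $\psi$ in all, we get
$$E\psi(V)=E\psi(\zeta)+\sum_{|\gamma|=3}\beta_\gamma E\partial^\gamma\psi(\zeta)+O(\varepsilon^2),\qquad\beta_\gamma=O(\varepsilon),\tag{19}$$
where the $\beta_\gamma$ do not depend on $\psi$.

Put $F^\circ=Q(X)+Y$. By (9) and Taylor's formula,
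$$Eh(F)=Eh(F^\circ)+E[(F-F^\circ)h'(F^\circ)]+O(\varepsilon^2).$$
Apply (19) to the first term. Up to $O(\varepsilon^2)$, the difference $F-F^\circ$ is a sum of polynomials in $X$, each multiplied by a factor $G$ of the form $c_\alpha$, $M_{ij}$, $R_\alpha$ or $[X_i,R_\alpha]$. For such $G$, two applications of (18) and Lemma 6 give
$$E[G\psi(V)]=EG\,E\psi(\zeta)+\sum_iE\Gamma_iG\;E\partial_i\psi(\zeta)+O(\varepsilon^2),$$
with coefficients $O(\varepsilon)$.

Only Gaussian expectations remain. Rotate $N$ to diagonalise $B_n$, and expand to first order in the $\delta_i$ and in $\sigma^2-a^2$. For the latter, use $\partial_{\sigma^2}E\phi(\sigma N_0)=\frac12E\phi''(\sigma N_0)$. By (7), $\sigma^2-a^2=O(\varepsilon+\Delta_2(F))$. This proves (17).

**Step 2: the upper bound along the sequence.** Suppose $\Lambda\in\mathcal V$ vanishes on polynomials. The function $z\mapsto\Lambda(e^{zx})$ is analytic in a strip around the imaginary axis, so it vanishes there. Fourier inversion and a cut-off give $\Lambda=0$.

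Since $\mathcal V$ is finite-dimensional, $\max_{j\le m}|\Lambda(x^j)|$ is a norm on $\mathcal V$ for large $m$. Applying (17) to monomials gives $\Lambda_n=O(\Delta_m(F)+\varepsilon^2)$. By Proposition 8, after increasing $m$,
$$d_\ell(F,Z)=O(\Delta_m(F))\qquad\text{for every }\ell.\tag{20}$$
Here $m$ may depend on the sequence, but not on $\ell$.

**Step 3: the lower bound along the sequence.** Take any $m$ for which (20) holds. Let $\chi$ be smooth, compactly supported and equal to 1 on $[-1,1]$. For $j\le m$ and $\rho\ge1$, write
$$x^j=x^j\chi(x/\rho)+x^j(1-\chi(x/\rho)).$$
The second summand is $C/\rho$ times a test function of $d_{m+1}$. Therefore
$$\Delta_m(F)\le C_\rho\,d(F,Z)+C\rho^{-1}d_{m+1}(F,Z),$$
with $C$ independent of $\rho$. By (20), the last term can be absorbed for large fixed $\rho$. Since $\Delta_m$ increases with $m$,
$$\Delta_m(F)=O(d(F,Z))\qquad\text{for every }m.\tag{21}$$

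**Step 4: uniformity.** Suppose the upper bound in (2) fails for all $m$ and $C$. Then there are $F_n\in\mathcal H_p$ with $d(F_n,Z)>n\Delta_n(F_n)$. By density, we may assume that each $F_n$ depends on finitely many coordinates. As $d\le2$, all cumulants converge to those of $Z$. Since $Z$ is determined by its moments, $F_n\to Z$ in law. This contradicts (20).

Fix the resulting $m$. If the lower bound fails, there are $F_n$ with $d(F_n,Z)<\min\{1,\Delta_m(F_n)\}/n$. They converge in law to $Z$, which contradicts (21). This proves (2).

**Step 5: the local count in case (A).** Replacing $B_n$ by $B$ in (8) costs $o(\varepsilon^2)$. The resulting function has poles of order at most three and is $O(t^4)$ at infinity. So (7) shows that, up to $o(\varepsilon^2)$, the series $K_F-K_Z$ lies in
$$\Big\{P(t)\Big/\prod_{\lambda\text{ distinct}}(1-\lambda t)^3:\ \deg P\le3\nu+4\Big\}.$$
An element of this space is determined linearly by its Taylor coefficients up to order $3\nu+4$. Hence $\Delta_m(F)=O(\Delta_{3\nu+4}(F))+o(\varepsilon^2)$ for every $m$.

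By Proposition 8 and (20), $d(F,Z)=O(\Delta_{3\nu+4}(F))$ along every sequence converging in law to $Z$. The last assertion of the theorem follows by contradiction, as in Step 4. ∎

## 7. Proof of Theorem 2

*Every cumulant of order $j\ge3$ takes both signs on cubic polynomials.* Let $N$ be a standard normal variable. Define $f$ by $f(0)=0$ and $f'(x)=(x+s)^2-1$, and put $G_\eta=f(\eta N)/\eta$.

By Wick's rule, $\kappa_j(G_\eta)$ is a sum over connected pairings on $j$ vertices. A pairing with $e$ edges carries the factor $\eta^{2e-j}$, so the leading terms are trees. A labelled tree with degrees $d_1,\dots,d_j$ has weight $\prod_vf^{(d_v)}(0)$. By Cayley's formula there are $(j-2)!/\prod_v(d_v-1)!$ such trees. Leibniz's rule gives
$$\lim_{\eta\to0}\eta^{2-j}\kappa_j(G_\eta)=\frac{d^{j-2}}{dx^{j-2}}f'(x)^j\Big|_{x=0}=\frac{d^{j-2}}{ds^{j-2}}(s^2-1)^j.$$
This nonzero polynomial in $s$ has integral zero over $[-1,1]$, so it takes both signs.

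*Every cumulant vector occurs.* Let $\Sigma_m\subset\mathbb R^{m-2}$ be the set of vectors $(\kappa_3,\dots,\kappa_m)$ of Gaussian polynomials of degree at most three. It is closed under addition, by taking independent sums, and under the dilations $\kappa_j\mapsto c^j\kappa_j$. We show by induction that $\Sigma_m=\mathbb R^{m-2}$. The case $m=3$ is clear.

Let $3\le j<m$ and $b\in\mathbb R$. By induction, some element of $\Sigma_m$ has $\kappa_j=b$ and all other coordinates zero, except possibly the last. Add $n$ copies of it, each dilated by $n^{-1/j}$. This preserves $\kappa_j$ and multiplies the last coordinate by $n^{1-m/j}$, which tends to zero.

We can therefore cancel the lower coordinates of any element of $\Sigma_m$ while changing its last coordinate arbitrarily little. Since $\kappa_m$ takes both signs, $\Sigma_m$ contains vectors $(0,\dots,0,c)$ with $c$ of either sign. By dilation it contains the whole last axis, and the induction is complete.

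Now add to $N^3$ an independent polynomial of degree at most three with cumulants $-\kappa_j(N^3)$ for $3\le j\le m$. After centring and normalising, we obtain a polynomial of degree exactly three with the first $m$ moments of $N(0,1)$.

For the second assertion, take such a cubic in new variables, matching $2m$ moments. Substitute it for one Gaussian variable on which $Z$ depends. The result has the same first $m$ moments as $Z$, and its degree is between three and six. By (S4) it has no absolute exponential moment, so its law differs from that of $Z$. ∎
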